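\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ssect}[2]{\subsection{\textmd{\textsc{#1}}}\label{#2}\leavevmode\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kd}{\mathcal D}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\DDer}{\mathcal{D}er}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\AAut}{\mathcal{A}ut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
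\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Parametrization of primitive multiple curves]{A short proof of the parametrization of primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-M.~Dr\'ezet parametrized the extensions of a primitive curve of multiplicity $n$ to multiplicity $n+1$, and compared them with the prolongations of its sheaf of derivations to a rank 2 vector bundle. We prove both results by gluing over two affine open sets. The two kinds of objects are locally unique and have the same abelian sheaf of automorphisms. By the Leibniz rule, passing from one kind to the other multiplies the gluing data by $-n$, so the two extension problems are always equivalent. Under Dr\'ezet's stability hypotheses we also find exactly when the vector bundle alone determines the curve. An example in genus 2 shows that it need not.
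\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible complex curve. A \emph{primitive curve} over $C$ is a Cohen--Macaulay scheme $Y$, with $Y_{red}=C$, that embeds locally in smooth surfaces. Locally it is a divisor $z^n=0$, where $z$ is an equation of $C$, and $n$ is its \emph{multiplicity}. Suppose that $n\geq2$, let $\ki$ be the ideal of $C$ in $Y$, and let $C_k\subset Y$ be defined by $\ki^k$. Then $L=\ki/\ki^2$ is a line bundle on $C$, and
\begin{equation}\label{gr}
\ki^k/\ki^{k+1}=L^k\quad(0\leq k<n),\qquad \ki^n=0 .
\end{equation}
We require isomorphisms of primitive curves to be the identity on $C$, and we write $\Aut_C(Y)$ for the automorphism group of $Y$.

These curves were introduced by C.~B\u anic\u a and O.~Forster \cite{BF}. Their classification is due to D.~Bayer and D.~Eisenbud \cite{BE} in multiplicity 2, and to J.-M.~Dr\'ezet \cite{D1} in general. The higher dimensional case is treated in \cite{D3}, and extensions inside a projective space in \cite{ABL}. Our aim is to give a short proof of Dr\'ezet's classification, and of its interpretation by means of derivations. No result of \cite{D1} is used.

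\Ssect{Extensions of primitive curves}{i1}

An \emph{extension} of $Y$ is a primitive curve $X$ of multiplicity $n+1$, together with an identification of its subcurve of multiplicity $n$ with $Y$. An isomorphism of extensions must be the identity on $Y$. Let $E=(\Omega_{C_2|C})^*$.

The classification (theorem \ref{A}) is the following. The curve $Y$ is locally the product of $C$ and $\Z_n=\spec\C[t]/(t^n)$. It always has extensions, and their isomorphism classes form an affine space under $H^1(C,E\ot L^n)$. The curves of multiplicity $n+1$ lying over $Y$ correspond to the orbits of $\Aut_C(Y)$ in this space.

\Ssect{Prolongations of the sheaf of derivations}{i2}

Let $\kd$ be the sheaf of derivations of $\ko_Y$. A \emph{prolongation} of $\kd$ is a rank 2 vector bundle $\kf$ on $Y$, with an inclusion $\kd\subset\kf$ such that $\ki\kf\subset\kd$. This is the condition of \cite[2.2.2]{D1}, because $\ki\kf$ is the subsheaf of $\kf$ killed by $\ki^{n-1}$. An isomorphism of prolongations must be the identity on $\kd$.

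An extension $X$ gives a prolongation, its \emph{restricted tangent bundle} $\T_X=(\Omega_{X|Y})^*$. We prove (theorem \ref{B}) that the classes of prolongations also form an affine space under $H^1(C,E\ot L^n)$, and that
\[\T_{X+u}\ \simeq\ \T_X-nu .\]
This is \cite[th\'eor\`eme 6.2.1]{D1}, where the multiplicity of $Y$ is written $n-1$. So, for every $Y$, extensions of $Y$ and prolongations of $\kd$ correspond bijectively.

Under stability hypotheses, \cite[corollaire 6.2.2]{D1} states that two extensions are isomorphic as curves if and only if the associated prolongations are isomorphic. With the definition above, this is our corollary \ref{cor}. The argument of \cite{D1} allows arbitrary isomorphisms of vector bundles, and in that sense the statement needs a correction. It holds exactly when $H^0(\omega_C\ot E\ot L^{n-1})=0$ (proposition \ref{bare}). The proof in \cite{D1} deduces this vanishing from the hypotheses, but the example in \ref{ex} shows that it can fail.

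\Ssect{Comparison with earlier proofs}{i3}

The proof of the classification in \cite{D1} starts by describing all the automorphisms of $U\times\Z_n$, with their composition and conjugation laws. It then applies the twisted exact sequences of nonabelian cohomology \cite{Fr}, and recognizes $E\ot L^n$ from its transition matrices. The same method is followed in \cite{D3}. Prolongations are classified separately, using the spectral sequence of Ext and a theorem on extending vector bundles. The two classifications are then compared by computing Jacobian matrices. The closest later work is \cite[2.4 and 3.2]{D2}. It revisits the parametrization with explicit cocycles, and proves the cotangent analogue of the formula above, again with matrices.

Here one elementary gluing lemma, applied twice, replaces both classifications. The only automorphisms that occur are of the form $1+v$ with $v^2=0$, and the comparison reduces to $\partial(t^n)=nt^{n-1}\partial(t)$. We need no transition matrix, spectral sequence or obstruction class. Nor do we use the general theory of square-zero extensions \cite[III.1]{Il}.

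The gluing principle itself is classical. It is Grothendieck's method for lifting smooth schemes \cite[III.6]{SGA}, and M.~Eastwood and C.~LeBrun \cite{EL} study thickenings of complex manifolds order by order in the same spirit. Chapter \ref{s3} adapts this method to primitive curves. What we add is the parallel treatment of prolongations, the resulting comparison, and the correction in chapter \ref{s5}.

\Ssect{Plan of the paper}{i4}

Chapter \ref{s2} contains the gluing lemma. It is applied to curves in chapter \ref{s3} and to sheaves in chapter \ref{s4}, which completes the proof of the main results. Chapter \ref{s5} deals with the stable case.

\Ssect{Notations}{i5}

All sheaves are regarded as sheaves on the topological space $C$, and isomorphisms of primitive curves as isomorphisms of sheaves of $\C$-algebras. We write $\DDer(\ko_Y,M)$ for the sheaf of $\C$-linear derivations with values in $M$. The curve $C$ is not assumed projective before chapter \ref{s5}. References to \cite{D1} and \cite{D2} follow the numbering of the arXiv versions.

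\section{Preliminaries}\label{s2}

\Ssect{Small open sets}{small}

We will use two standard facts.
\begin{itemize}
\item[--] A noetherian scheme whose reduction is affine is itself affine \cite[III, ex.~3.1]{Ha}.
\item[--] If $A$ is a smooth $\C$-algebra and $N$ is a nilpotent ideal of a $\C$-algebra $B$, then every morphism $A\to B/N$ lifts to $B$ \cite[II, ex.~8.6]{Ha}.
\end{itemize}

Fix a line bundle $L$ on $C$. Call a nonempty open subset of $C$ \emph{small} if it is affine and if $L$ and $T_C$ are trivial on it. Every finite set of closed points has a small neighbourhood, since line bundles on a semilocal ring are trivial. Choose a small open set $U_1$, and another one $U_2$ containing the finite set $C\setminus U_1$. Then $C=U_1\cup U_2$, and $U_{12}=U_1\cap U_2$ is small. For every vector bundle $G$ on $C$ we have \cite[III, 4.5]{Ha}
\[H^1(C,G)\ =\ G(U_{12})\big/\big(G(U_1)+G(U_2)\big).\]

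\Ssect{Gluing}{gl}

In this section, \emph{objects} are sheaves with some additional structure, defined over open subsets of $C$. We assume that objects and their isomorphisms can be restricted and glued, as is the case for extensions and for prolongations. Let $G$ be a vector bundle on $C$, and suppose the following.
\begin{itemize}
\item[(a)] Over a small open set there is exactly one object up to isomorphism.
\item[(b)] For each object $S$ over an open set $U$ there is a group isomorphism $G(U)\to\Aut(S)$, $v\mapsto[v]$. It is compatible with restrictions, and $\phi\circ[v]=[v]\circ\phi$ for every isomorphism of objects $\phi$.
\end{itemize}
Given an object $S$ over $C$ and $v\in G(U_{12})$, let $S+v$ be the object obtained by gluing $S_{|U_1}$ and $S_{|U_2}$ along $[v]$. Its sections are the pairs $(s_1,s_2)$ with $s_1=[v]s_2$ over $U_{12}$.

\begin{lemma}\label{glue}
There exist objects over $C$, and $(S,v)\mapsto S+v$ induces a simply transitive action of $H^1(C,G)$ on their isomorphism classes.
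\end{lemma}

\begin{proof}
By (a) there are objects over $U_1$ and $U_2$, and they are isomorphic over $U_{12}$. So they glue to an object over $C$.

Let $S$, $S'$ be objects over $C$. Choose isomorphisms $\phi_i:S'_{|U_i}\to S_{|U_i}$. Then $\phi_1\phi_2^{-1}=[v]$ for some $v$, and $S'\simeq S+v$.

An isomorphism $S+v\to S+v'$ is a pair $([v_1],[v_2])$, with $v_i\in G(U_i)$, such that $[v_1][v]=[v'][v_2]$. This means that $v'-v=v_1-v_2$. Finally, $(S+v)+v'\simeq S+(v+v')$ by (b).
\end{proof}

One can reglue $S$ in the same way along a cocycle of any open cover, and refining the cover does not change the result. Hence the action does not depend on the choice of $U_1$, $U_2$.

\section{Extensions of primitive curves}\label{s3}

From now on $Y$ is a primitive curve over $C$, of multiplicity $n\geq2$, with $L=\ki/\ki^2$. An extension $X$ has the same $C_2$ and the same $L$ as $Y$. By \eqref{gr} applied to $X$, the ideal of $Y$ in $X$ is $L^n$. An isomorphism of extensions is the identity on $\ko_{C_2}$, hence on $L$, hence on this ideal.

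\Ssect{Local structure}{loc}

Let $U=\spec(A)$ be small. A \emph{chart} of $Y$ over $U$ is an isomorphism of $\C$-algebras $A[t]/(t^n)\to\ko_Y(U)$ compatible with the projections onto $A$.

\begin{lemma}\label{chart}
1 -- The curve $Y$ has a chart over $U$.

2 -- If $X$ is an extension of $Y$ over $U$, every chart of $Y$ lifts to a chart of $X$.
\end{lemma}

\begin{proof}
Both curves are affine over $U$. Lift the identity of $A$ to a morphism $s:A\to\ko_Y(U)$, and a generator of $L(U)$ to an element $z\in\ki(U)$. Consider the morphism $A[t]/(t^n)\to\ko_Y(U)$ that extends $s$ and sends $t$ to $z$. By \eqref{gr} it induces isomorphisms $At^k\to L^k(U)$ on the graded pieces, so it is a chart.

Every chart comes from such a pair $(s,z)$. Lift $s$ and $z$ to $\ko_X(U)$. The lift of $z$ still generates $L$, so the same argument gives a chart of $X$.
\end{proof}

In a chart, we let $\partial_x$ be a generator of $T_C(U)$, acting on the coefficients of polynomials in $t$, and we put $\partial_t=\partial/\partial t$. The sheaf $\Omega_{C_2|C}$ is free over $U$, and its dual $E=\DDer(\ko_{C_2},\ko_C)$ has the basis $\partial_x,\partial_t$. Restricting derivations to $L\subset\ko_{C_2}$ gives an exact sequence
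\begin{equation}\label{E}
0\lra T_C\lra E\stackrel{q}{\lra}L^*\lra0 .
\end{equation}
A derivation with values in an $\ko_C$-module $M$ kills the square of the ideal of $C$. Therefore
\begin{equation}\label{der}
\DDer(\ko_X,M)\ =\ \DDer(\ko_{C_2},M)\ =\ E\ot M ,
\end{equation}
and the same holds with any $C_k$, $k\geq2$, in place of $X$.

\begin{lemma}\label{curves}
Extensions of $Y$ satisfy {\rm(a)} and {\rm(b)}, with $G=E\ot L^n$ and $[v]=1+v$, where $v$ is viewed as a derivation $\ko_X\to L^n\subset\ko_X$.
\end{lemma}

\begin{proof}
A chart of $Y$ makes $U\times\Z_{n+1}$ an extension over $U$. By lemma \ref{chart}, every extension over $U$ is isomorphic to this one. This proves (a).

A $\C$-linear endomorphism of $\ko_X$ inducing the identity on $\ko_Y$ has the form $1+v$, where $v$ takes its values in the ideal $L^n$. This ideal has square zero, so $1+v$ is a morphism of algebras if and only if $v$ is a derivation. By \eqref{der}, this means that $v$ is a section of $E\ot L^n$. Such a $v$ factors as
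\[\ko_X\lra\ko_{C_2}\lra L^n\lra\ko_X .\]
Since $n\geq2$ it kills $L^n$, so $(1+v)(1+v')=1+v+v'$. It commutes with isomorphisms of extensions, because these are the identity on the two middle terms. This proves (b).
\end{proof}

\Ssect{The parametrization}{par}

Let $\kg_n$ be the sheaf of automorphisms of $C\times\Z_n$ that are the identity on $C$.

\begin{theorem}\label{A}
1 -- The primitive curves of multiplicity $n$ over $C$ are the schemes obtained by gluing products $U_i\times\Z_n$ along sections of $\kg_n$. The set of their isomorphism classes is $H^1(C,\kg_n)$.

2 -- Every primitive curve $Y$ of multiplicity $n\geq2$ has an extension. The group $H^1(C,E\ot L^n)$ acts simply transitively on the isomorphism classes of extensions of $Y$.

3 -- The map $H^1(C,\kg_{n+1})\to H^1(C,\kg_n)$ is surjective. If $X$ is an extension of $Y$, then $u\mapsto X+u$ maps $H^1(C,E\ot L^n)$ onto the fibre over $Y$. Two elements have the same image if and only if they are in the same orbit of $\Aut_C(Y)$, where $\alpha$ acts on extensions by replacing the inclusion $i$ of $Y$ with $i\circ\alpha^{-1}$.
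\end{theorem}

\begin{proof}
A primitive curve is locally a product by lemma \ref{chart}. Conversely, $U\times\Z_n$ is a divisor in the smooth surface $U\times\mathbb A^1$. Since $H^1(C,\kg_n)$ is by definition the set of gluing data modulo changes of charts, this proves 1. Assertion 2 follows from lemmas \ref{glue} and \ref{curves}.

An isomorphism of primitive curves $X\to X'$ preserves the subcurves of multiplicity $n$. So two extensions of $Y$ are isomorphic as curves if and only if they become isomorphic as extensions after changing one inclusion by an element of $\Aut_C(Y)$. Together with 2, this gives 3.
\end{proof}

Lemma \ref{chart} also shows that automorphisms of $Y$ lift locally to $X$: lift a chart and its composite with the automorphism. We thus recover the exact sequence of sheaves of groups
\[0\lra E\ot L^n\lra\AAut_C(X)\lra\AAut_C(Y)\lra1 .\]

\Ssect{Double curves and embeddings}{dbl}

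The first step of the classification, due to \cite{BE}, comes from the same lemma. Take as objects the double curves together with an isomorphism $\ki\simeq L$. Condition (a) follows from the proof of lemma \ref{chart}, with $z$ a fixed generator of $L$. The automorphisms are the maps $1+v$ with $v$ in $\DDer(\ko_C,L)=T_C\ot L$, and (b) holds as before.

Taking $\ko_C\oplus L$ as origin, these objects are classified by $e\in H^1(T_C\ot L)$. Changing the isomorphism $\ki\simeq L$ multiplies $e$ by a unit of $H^0(\ko_C)$. If $v$ represents $e$, then $E^*$ is $\omega_C\oplus L$ reglued along $(\eta,l)\mapsto(\eta,l+v(\eta))$. So $e$ is also the class of
\begin{equation}\label{W}
0\lra L\lra E^*\lra\omega_C\lra0 .
\end{equation}

If $C$ is not projective, it is affine and all the groups $H^1$ above vanish. By induction on $n$, the curve $Y$ is then the $n$-fold zero section of $L^*$.

If $C$ is projective, so is $Y$ \cite[III, ex.~5.8]{Ha}, and the projection argument of \cite[5.3]{D1} embeds $Y$ in $\P_3$. Indeed, if $Y\subset\P_m$ with $m\geq4$, the secants of $C$ and the tangent planes of $Y$ cover a set of dimension at most 3. The projection from a point outside this set is injective on points and on tangent spaces, so it embeds $Y$ in $\P_{m-1}$.

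\section{Prolongations of the sheaf of derivations}\label{s4}

\Ssect{Local structure}{loc2}

Let $X$ be an extension of $Y$. Then $\T_X=\DDer(\ko_X,\ko_Y)$, and $\kd\subset\T_X$ is the subsheaf of derivations that kill $L^n$.

Take a chart of $X$ over $U=\spec(A)$, and put $R=A[t]/(t^n)$. The derivations $A[t]\to R$ are the $a\partial_x+b\partial_t$ with $a,b\in R$. All of them kill $(t^{n+1})$. They kill $(t^n)$ if and only if $nt^{n-1}b=0$, that is $b\in tR$. Thus
\[\T_X(U)=R\partial_x\oplus R\partial_t,\qquad
\kd(U)=R\partial_x\oplus R\delta,\quad\text{where }\delta=t\partial_t .\]
In particular $\T_X$ is a prolongation of $\kd$.

\begin{lemma}\label{uniq}
Over $U$, every prolongation $\kf$ of $\kd$ is isomorphic to $\T_X$.
\end{lemma}

\begin{proof}
The $R$-module $F=\kf(U)$ is projective of rank 2. So the kernel of $t^{n-1}$ on $F$ is $tF$, and the kernel of $t$ is $t^{n-1}F$. Since $t^{n-1}\delta=0$, we have $\delta=tf$ for some $f\in F$. The module $tF$ lies in $\kd(U)$ and is killed by $t^{n-1}$, so
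\[tF\ \subset\ Rt\partial_x+R\delta\ =\ t(R\partial_x+Rf).\]
Hence $F=R\partial_x+Rf+t^{n-1}F$. As $t^{n-1}$ is nilpotent, $\partial_x$ and $f$ generate $F$, and therefore form a basis. The isomorphism $\partial_x\mapsto\partial_x$, $f\mapsto\partial_t$ is the identity on $\kd$.
\end{proof}

Let $s$ be a local section of a prolongation $\kf$. By the lemma, the derivation $ts\in\kd$ takes its values in $t\ko_Y$. Dividing it by $t$ and reducing modulo $\ki$ gives a derivation $\bar s:\ko_Y\to\ko_C$, which does not depend on the generator $t$ of $\ki$. When $\kf=\T_X$, this is just the reduction of $s$ modulo $\ki$. So $s\mapsto\bar s$ gives identifications
\begin{equation}\label{id}
\kf/\ki\kf=E,\qquad\kf/\kd=L^*,\qquad\ki^{n-1}\kf=E\ot L^{n-1},
\end{equation}
and every isomorphism of prolongations respects them. A section $v$ of $E\ot L^n=\HHom(L^*,E\ot L^{n-1})$ therefore defines an endomorphism
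\[\tilde v:\ \kf\lra L^*\stackrel{v}{\lra}E\ot L^{n-1}\lra\kf .\]
In a chart, if $v=\xi\ot t^n$ with $\xi\in E(U)$, then $\tilde v(s)=\bar s(t)\,\xi\ot t^{n-1}$.

\begin{lemma}\label{sheaves}
Prolongations of $\kd$ satisfy {\rm(a)} and {\rm(b)}, with $G=E\ot L^n$ and $[v]=1+\tilde v$.
\end{lemma}

\begin{proof}
Condition (a) is lemma \ref{uniq}. An endomorphism of $\kf$ that is the identity on $\kd$ has the form $1+h$, where $h$ factors through $\kf/\kd=L^*$. The image of $h$ is killed by $\ki$, so it lies in $\ki^{n-1}\kf$. Hence $h=\tilde v$ for a unique $v$. Since $\ki^{n-1}\kf\subset\kd$, we have $\tilde v\tilde v'=0$, so $[v][v']=[v+v']$. Finally, $\tilde v$ commutes with isomorphisms of prolongations because they respect \eqref{id}.
\end{proof}

\Ssect{The equivalence of the two problems}{eq}

An isomorphism of extensions $\phi:\ko_X\to\ko_{X'}$ induces an isomorphism of prolongations $\T_X\to\T_{X'}$, given by $\partial\mapsto\partial\circ\phi^{-1}$. So $X\mapsto\T_X$ is a functor, compatible with restriction and gluing.

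\begin{theorem}\label{B}
The group $H^1(C,E\ot L^n)$ acts simply transitively on the isomorphism classes of prolongations of $\kd$. For every extension $X$ of $Y$ and every $u\in H^1(C,E\ot L^n)$ we have
\[\T_{X+u}\ \simeq\ \T_X-nu .\]
The functor $X\mapsto\T_X$ is an equivalence between the groupoid of extensions of $Y$ and the groupoid of prolongations of $\kd$.
\end{theorem}

\begin{proof}
The first assertion follows from lemmas \ref{glue} and \ref{sheaves}.

In a chart, let $v=\xi\ot t^n$, and let $\partial$ and $f$ be sections of $\T_X$ and $\ko_X$. Since $t^n=0$ in $\ko_Y$, the Leibniz rule gives
\[\partial\big(v(f)\big)\ =\ \partial\big(\xi(f)\,t^n\big)\ =\ n\,\partial(t)\,\xi(f)\,t^{n-1}.\]
In other words, $\partial\circ v=n\tilde v(\partial)$. The automorphism $1+v$ of $\ko_X$ has inverse $1-v$, so it induces the automorphism $1-n\tilde v$ of $\T_X$. Regluing $X$ along $[v]$ therefore reglues $\T_X$ along $[-nv]$, which proves the formula.

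Multiplication by $-n$ is bijective on $H^1(E\ot L^n)$ and on $H^0(E\ot L^n)$. So the functor is bijective on isomorphism classes and on automorphism groups.
\end{proof}

\section{The stable case}\label{s5}

Here $C$ is projective of genus $g$, and $d=\deg(L)$. We consider the condition
\begin{equation}\tag{H}
\End(E)=\C\qquad\text{and}\qquad\Hom(E,E\ot L^k)=0\quad\text{for }1\leq k<n .
\end{equation}
In our notation, the hypotheses of \cite[corollaire 6.2.2]{D1} are that $E$ is stable, $d\leq0$, and $L^k\not\simeq\ko_C$ for $1\leq k<2n+2$. They imply (H). Indeed, a stable bundle is simple. A nonzero morphism $E\to E\ot L^k$ with $k\geq1$ would force $d=0$ and would be an isomorphism, and its determinant would give $L^{2k}\simeq\ko_C$.

\Ssect{Isomorphisms of curves and of bundles}{iso}

\begin{corollary}\label{cor}
If {\rm(H)} holds, then $\Aut_C(Y)$ is trivial. Two extensions $X$, $X'$ of $Y$ are then isomorphic as primitive curves if and only if $\T_X$ and $\T_{X'}$ are isomorphic prolongations of $\kd$.
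\end{corollary}

\begin{proof}
Suppose that $\alpha\in\Aut_C(Y)$ is the identity on $C_k$, where $1\leq k<n$. On $C_{k+1}$, the difference $\alpha-1$ is a derivation with values in $L^k$. By \eqref{der} it is an element of $H^0(E\ot L^k)=\Hom(L^*,E\ot L^{k-1})$. Its composite with $q$ is a morphism $E\to E\ot L^{k-1}$ that kills $T_C$. This morphism vanishes by (H); for $k=1$, it is a scalar with nonzero kernel. So $\alpha$ is the identity on $C_{k+1}$, and by induction on $Y$. The second assertion follows from theorems \ref{A} and \ref{B}.
\end{proof}

We now forget the inclusion of $\kd$. Under (H), applying $\Hom(-,E\ot L^{n-1})$ to \eqref{E} gives an exact sequence
\[0\to H^0(\omega_C\ot E\ot L^{n-1})\stackrel{\theta}{\lra}H^1(E\ot L^n)\stackrel{q^*}{\lra}\Ext^1_{\ko_C}(E,E\ot L^{n-1}).\]

\begin{proposition}\label{bare}
If {\rm(H)} holds, the vector bundles $\T_X$ and $\T_{X+u}$ are isomorphic if and only if $u\in\im(\theta)$. Hence the vector bundle $\T_X$ determines the curve $X$ if and only if $H^0(\omega_C\ot E\ot L^{n-1})=0$.
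\end{proposition}

\begin{proof}
Let $\kf=\T_X$, and let $v$ represent $-nu$, so that $\T_{X+u}\simeq\kf+v$. The bundles $\kf$ and $\kf+v$ have the same restriction $V$ to $C_{n-1}$. The sheaf $\HHom(V,V)$ has a filtration with quotients $\HHom(E,E\ot L^k)$, $0\leq k\leq n-2$. So $\End(V)=\C$ by (H).

Any isomorphism of bundles $\kf\to\kf+v$ can thus be rescaled to be the identity on $V$. An isomorphism with this property is the same as a pair $(1+h_1,1+h_2)$, where $h_i$ is a section of $\HHom(E,E\ot L^{n-1})$ over $U_i$, such that
\[1+h_1\ =\ (1+\tilde v)(1+h_2).\]
This equation reads $v\circ q=h_1-h_2$. It has a solution if and only if $q^*(u)=0$, that is $u\in\im(\theta)$.

The last assertion follows because $\theta$ is injective and, $\Aut_C(Y)$ being trivial, the curves $X+u$ are pairwise non-isomorphic.
\end{proof}

The bundle $\omega_C\ot E\ot L^{n-1}$ has rank 2 and degree $2g-2+(2n-3)d$. When $E$ is stable, the required vanishing therefore holds as soon as $(2n-3)d\leq2-2g$.

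\Ssect{An example in genus 2}{ex}

Take $g=2$, $d=-1$ and $n=2$. By \eqref{E} we have $\det(E)=T_C\ot L^*$, so $\omega_C\ot E\ot L\simeq E^*$. We construct a double curve for which $E^*$ is stable and has a nonzero section.

The line bundle $M=\omega_C^2\ot L^*$ has degree $5=2g+1$, so it is very ample. By Serre duality it embeds $C$ in the space $\P_3$ of lines of $H^0(M)^*=H^1(T_C\ot L)$. Let $P+Q$ be a canonical divisor with $P\neq Q$. Choose a nonzero $e\in H^1(T_C\ot L)$ whose image in $\P_3$ lies on the line $PQ$ but not on $C$. Let $Y$ be the double curve defined by $e$ in \ref{dbl}.

Let $\Delta$ be an effective divisor. The inclusion $\omega_C(-\Delta)\subset\omega_C$ lifts to $E^*$ in \eqref{W} if and only if $e$ maps to zero in $H^1(T_C\ot L(\Delta))$. Equivalently, the linear form $e$ vanishes on $H^0(M(-\Delta))$. By the choice of $e$, this holds for $\Delta=P+Q$, and for no $\Delta$ of degree 1.

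As $\omega_C(-P-Q)\simeq\ko_C$, we get $H^0(E^*)\neq0$. A line subbundle of $E^*$ of positive degree would inject into $\omega_C$, since $\deg(L)<0$. It would then provide a lifting of some $\omega_C(-\Delta)$ with $\deg(\Delta)=1$. So there is no such subbundle, and $E^*$, which has degree 1, is stable.

Thus $Y$ satisfies the hypotheses of \cite[corollaire 6.2.2]{D1}, and $\im(\theta)\neq0$. If $X$ is any extension of $Y$, the triple curves $X+u$ with $u\in\im(\theta)$ are pairwise non-isomorphic, although their restricted tangent bundles are all isomorphic. By theorem \ref{B}, they are distinguished by the inclusion map of $\kd$ into this bundle.

\end{document}
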